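\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\TC}{\mathsf{TC}}
\DeclareMathOperator{\cat}{\mathsf{cat}}
\DeclareMathOperator{\secat}{\mathsf{secat}}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

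\begin{document}

\title[A converse Lusternik-Schnirelmann theorem]{A converse of the Lusternik-Schnirelmann theorem for category and for sequential and parametrized topological complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lusternik-Schnirelmann category and the sequential and parametrized topological complexities give lower bounds for the critical sets of functions. We show that these bounds are attained, even by Morse-Bott functions. For every closed connected manifold $M$, the number $\TC_r(M)$ is the least number of critical values of a Morse-Bott function on $M^r$ that has a motion planner on its critical set. The same description holds for every finite sectional category different from two, also equivariantly, and it holds for $\cat(M)$ if and only if $M$ is not an exotic $4$-sphere. We further show that Farber's bound for topological complexity by navigation functions is always sharp up to two. It is exactly sharp when the complexity exceeds roughly half of its upper bound by dimension and connectivity.
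\end{abstract}

\maketitle

\section*{Introduction}

Each lower bound in critical point theory raises the question whether some function attains it. For the Morse inequalities, S. Smale gave a positive answer in \cite{Smale} for simply connected closed manifolds of dimension at least six. For the inequality of Lusternik and Schnirelmann (LS), converse statements have been studied by F. Takens \cite{Takens}, W. Singhof \cite{Singhof}, O. Cornea \cite{Cornea} and by R. Sadykov and S. Trunov \cite{ST}. They are aimed at isolated, degenerate critical points. They restrict dimension and connectivity, stabilize the manifold, or replace the category by a covering number of balls. \medskip

The same question arises in topological robotics. Let $M$ be a closed connected manifold, let $r\geq 2$ and let $\pi_r\colon PM\to M^r$ evaluate a path at $r$ equidistant times. A continuous section of $\pi_r$ over a subset of $M^r$ is called a \emph{motion planner}. For $A\subset M^r$, let $\TC_{r,M}(A)$ be the least number of open domains of motion planners needed to cover $A$. Then $\TC_r(M)=\TC_{r,M}(M^r)$ is the \emph{sequential topological complexity} of Y. Rudyak \cite{Rudyak}, and $\TC(M)=\TC_2(M)$ is the \emph{topological complexity} of M. Farber \cite{Farber}. For a bundle $p\colon E\to X$, the paths inside the fibers form a fibration $\Pi_r\colon E^I_X\to E^r_X$ over the $r$-fold fiber product. It defines the \emph{parametrized} invariants $\TC_{r,p}(A)$ and $\TC_r[p\colon E\to X]$ in the same way, see \cite{CFW,FP}. All invariants in this article are unreduced, so they equal $1$ for a point.

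Extending an idea of D. Koditschek and E. Rimon \cite{KR}, Farber proposed in \cite[Chapter 4]{FarberBook} to plan motions along gradient lines. His \emph{navigation functions} are the non-negative Morse-Bott functions $F$ on $M\times M$ that vanish precisely on the diagonal. The flow reduces motion planning to the critical manifolds, and he obtains
\begin{equation}\label{EqFarber}
\TC(M)\leq \sum_{\mu\in\RR}\TC_{2,M}(\Crit_\mu F),
\end{equation}
where $\Crit_\mu F$ is the set of critical points of value $\mu$. A. Costa studied such functions for lens spaces in \cite{Costa}. S. Mescher and M. Stegemeyer proved in \cite[Corollary 2.9]{MS} that
\begin{equation}\label{EqMS}
\TC_{r,M}(F^\lambda)\leq\sum_{\mu\in(-\infty,\lambda]}\TC_{r,M}(\Crit_\mu F)
\end{equation}
for all sublevel sets $F^\lambda$ of any $F\in C^1(M^r)$. Under a strong condition on the gradient, called vertical proportionality, they also proved a parametrized version. Related inequalities for category and its generalizations are found in \cite{Reeken,CP,RS,KM,MMP}. \medskip

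All of these results go from a function to a bound. In this article we go the other way and construct functions which attain the bounds. This gives a description of topological complexity in terms of Morse-Bott theory, with no hypothesis on dimension or fundamental group.

\begin{theorem*}[Corollary \ref{CorTC}]
Let $M$ be a closed connected manifold and let $r\geq 2$. Then $\TC_r(M)$ is the least number of critical values of a Morse-Bott function on $M^r$ whose critical set admits a motion planner. For a function with this number of critical values, \eqref{EqMS} is an equality for every $\lambda\in\RR$.

The same holds for $\TC_r[p\colon E\to X]$ and functions on $E^r_X$, if $p$ is a smooth bundle of closed manifolds with connected fibers and $\TC_r[p\colon E\to X]\neq 2$.
\end{theorem*}

Thus, Farber's method of following a gradient flow, see also \cite[Section 7]{MMP}, can produce an optimal motion planning algorithm on every closed manifold. For LS category we determine exactly when the analogous statement holds.

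\begin{theorem*}[Corollary \ref{CorCat}]
A closed connected manifold $M$ admits a Morse-Bott function with exactly $\cat(M)$ critical values, all of whose critical manifolds are contractible in $M$, if and only if $M$ is not an exotic $4$-sphere.
\end{theorem*}

Both results come from our main theorem, which concerns arbitrary open covers.

\begin{theorem*}[Theorem \ref{TheoremCover}]
Let $G$ be a compact Lie group and let $W$ be a closed $G$-manifold that is covered by $k\geq 3$ invariant open sets. Then there is an invariant Morse-Bott function on $W$ with at most $k$ critical values, each of whose critical manifolds lies in one of these sets.
\end{theorem*}

The statement is false for $k=2$. Its content lies in the non-degeneracy. It is not hard to turn a cover by $k$ sets into a function with $k$ critical values whose critical sets are flat pieces with corners. We have to replace these pieces by closed non-degenerate manifolds without creating a single new level. Functions with few critical values, with no cover prescribed, have been studied by O. Saeki \cite{Saeki} in the Morse case, by I. Gelbukh \cite{Gelbukh} in the Morse-Bott case and by A. Lerario, C. Meroni and D. Zuddas \cite{LMZ} in the degenerate case. \medskip

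For a navigation function, the diagonal must in addition be alone on the lowest level. We obtain the following.

\begin{theorem*}[Theorem \ref{TheoremNav} and Corollary \ref{CorNav}]
Let $M$ be a closed $c$-connected manifold of dimension $n\geq1$, where $c\geq 0$, and let $r\geq 2$. There is a Morse-Bott navigation function on $M^r$ with a motion planner on its critical set and with at most $\TC_r(M)+2$ critical values. If
$$2(c+1)(\TC_r(M)-2)\geq rn+2,$$
then there is one with exactly $\TC_r(M)$ critical values.
\end{theorem*}

The last hypothesis should be compared with the general bound $(c+1)(\TC_r(M)-1)\leq rn$. It holds with $r=2$ for real projective spaces of dimension at least eight and for many lens spaces, so \eqref{EqFarber} is sharp for them. In particular, the immersion dimension of such a projective space is a minimal number of critical values, see Corollary \ref{CorRP}.

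Two things are not achieved here. We do not know whether \eqref{EqFarber} is sharp outside the above range. Moreover, our critical levels are usually disconnected, and we do not bound the number of their components. \medskip

Section 1 sets up sectional category and the lower bound. Section 2 provides two local modifications of functions, from which we derive the main theorem in section 3. Section 4 applies it to category and topological complexity. Navigation functions are constructed in section 5 and made optimal in section 6.

\subsection*{Notation}
\begin{itemize}
\item From now on, manifolds, group actions and real-valued functions are smooth. On a $G$-manifold, functions, covers and deformations are understood to be invariant or equivariant. The group $G$ is compact and may be trivial.
\item For a function $f$ we put $f^\lambda=\{f\leq\lambda\}$ and $\Crit_\mu f=\Crit f\cap\{f=\mu\}$.
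\item A compact submanifold without boundary that consists of critical points is \emph{non-degenerate} if the kernel of the Hessian at each of its points is its tangent space. A function is \emph{Morse-Bott} if its critical set is a finite disjoint union of connected non-degenerate submanifolds, its \emph{critical manifolds}. Their dimensions may differ.
\item A Morse-Bott function is \emph{subordinate} to a cover if each critical manifold lies in a member of the cover.
\item $B_\delta$ is the open ball of radius $\delta$ about the origin in a Euclidean space, possibly of dimension zero, with trivial $G$-action.
\end{itemize}

\section{Sectional category and critical sets}

We first recall the lower bound whose converse we are going to prove. The material of this section is classical, see \cite{Schwarz,CP,CLOT}. \medskip

\emph{Throughout this section let $W$ be a closed $G$-manifold and let $p\colon E\to W$ be a $G$-fibration, i.e. a $G$-map with the equivariant homotopy lifting property.}

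\begin{definition}
An invariant set $A\subset W$ is \emph{sectional} if $p$ has a continuous equivariant section over an invariant open neighborhood of $A$. We let $\secat_p(A)$ be the least number of sectional open sets needed to cover $A$ and put $\secat(p):=\secat_p(W)$.
\end{definition}

For trivial $G$, the fibrations $\pi_r$ and $\Pi_r$ yield $\TC_{r,M}$ and $\TC_{r,p}$. The based path fibration of a connected manifold yields its LS category.

\begin{lemma}\label{LemmaSecat}
\begin{enumerate}[a)]
\item If an open set $U$ can be deformed in $W$ into a set over which $p$ has a section, then $U$ is sectional. In particular, a closed submanifold is sectional if $p$ has a section over it.
\item If $\psi\colon W\to W$ is homotopic to the identity, then $\secat_p(A)\leq\secat_p(\psi(A))$.
\item If $A$ and $A'$ are closed and disjoint, then $\secat_p(A\cup A')=\max\{\secat_p(A),\secat_p(A')\}$.
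\end{enumerate}
\end{lemma}
\begin{proof}
For a), lift the deformation backwards, starting from the given section. The second assertion follows by taking a tubular neighborhood. By a), the preimage of a sectional open set under $\psi$ is sectional, which shows b). For c), intersect optimal covers of $A$ and $A'$ with disjoint neighborhoods and unite their members in pairs.
\end{proof}

By part c), $\secat_p(\Crit_\mu F)$ is the maximum of $\secat_p$ over the components of $\Crit_\mu F$, if $G$ is trivial and there are finitely many components. This is the form in which \eqref{EqFarber} and \eqref{EqMS} are stated in \cite{FarberBook} and \cite{MS}.

\begin{prop}\label{PropLS}
For every function $F\colon W\to\RR$ and all $a<b$ it holds that
$$\secat_p(F^b)\leq\secat_p(F^a)+\sum_{\mu\in(a,b]}\secat_p(\Crit_\mu F).$$
\end{prop}
\begin{proof}
We may assume that the right-hand side is finite. Let $\mu\in(a,b]$ and let $U$ be the union of an optimal cover of $\Crit_\mu F$, so that $U=\emptyset$ if $\mu$ is regular. By the usual deformation lemma, the negative gradient flow moves $F^{\mu+\eps}\setminus U$ into $F^{\mu-\eps}$ for some $\eps>0$. By Lemma \ref{LemmaSecat}.b), the non-decreasing function $\lambda\mapsto\secat_p(F^\lambda)$ grows by at most $\secat_p(\Crit_\mu F)$ on $[\mu-\eps,\mu+\eps]$. It is also right-continuous, since an open cover of $F^\lambda$ covers a slightly larger sublevel set. The claim follows.
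\end{proof}

\begin{remark}
Since $\Pi_r$ is a fibration, the proposition applies to every function on a closed manifold $E^r_X$, whether or not its flow preserves the fibers over $X$. In this setting, the inequality of \cite[Theorem 6.5]{MS} therefore holds without vertical proportionality. It is this unrestricted inequality that we show to be sharp.
\end{remark}

\section{Two local modifications of functions}

Our functions will be built by prescribing them on submanifolds along which they have a minimum in the normal directions. The first lemma of this section extends a change from such a submanifold to the ambient manifold. The second one removes degenerate critical points near a maximum.

\begin{definition}
Let $f$ be a function on a $G$-manifold $Z$. An invariant submanifold $S\subset\inn Z$ without boundary, not necessarily compact, is a \emph{valley of $f$ of width $\delta$} if the inclusion of $S=S\times\{0\}$ extends to an equivariant open embedding $S\times B_\delta\hookrightarrow\inn Z$ in which
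$$f(x,z)=f(x)+|z|^2\qquad\forall (x,z)\in S\times B_\delta.$$
\end{definition}

Invariant open subsets of valleys are valleys, and the width can always be decreased.

\begin{lemma}\label{LemmaValley}
Let $S$ be a valley of $f$ of width $\delta$. Let $g\colon S\to\RR$ be such that $K:=\supp(g-f|_S)$ is compact and $g<f|_S+\delta^2$. Then there is a function $F\colon Z\to\RR$ with the following properties:
\begin{enumerate}[(i)]
\item $F-f$ has compact support in $K\times B_\delta$,
\item $F|_S=g$, and $S$ is a valley of $F$,
\item the critical points of $F$ in $S\times B_\delta$ are those of $g$, and non-degenerate critical manifolds of $g$ are non-degenerate for $F$.
\end{enumerate}
If $g\leq f|_S$, then $F-f$ can be supported in any given neighborhood of $K$.
\end{lemma}
\begin{proof}
Choose $b\in(0,\delta^2)$ with $g-f|_S<b$. There is a function $\beta\colon[0,\infty)\to[0,1]$ which equals $1$ near $0$, has support in $[0,\delta^2)$ and satisfies $-\frac1b\leq\beta'\leq0$. Put
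$$F(x,z):=f(x)+|z|^2+\beta(|z|^2)\,(g(x)-f(x))$$
on $S\times B_\delta$ and $F:=f$ elsewhere. The gradient of $F$ with respect to $z$ is
$$2\big(1+\beta'(|z|^2)(g(x)-f(x))\big)\,z,$$
and the bracket is positive. So all critical points in $S\times B_\delta$ have $z=0$. Near $z=0$ we have $F=g(x)+|z|^2$, which shows (ii) and (iii). If $g\leq f|_S$, then $\delta$ can be taken arbitrarily small.
\end{proof}

The next lemma uses the elementary device of composing a Morse function with an oscillating function of one variable, for which we claim no originality.

\begin{lemma}\label{LemmaFold}
Let $f$ be a function on a $G$-manifold $S$ without boundary and let $b_1<b_2<a<b$. Assume that $K:=\{f\geq a\}$ is compact and that $f$ has no critical value in $[a,b]$. Then there is a function $g\leq f$ with $\supp(g-f)\subset K$ whose critical points in $K$ form finitely many non-degenerate critical manifolds with values in $\{b_1,b_2,b\}$.
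\end{lemma}
\begin{proof}
Choose $b'>b$ such that $f$ has no critical value in $[a,b']$. Invariant functions whose critical orbits are non-degenerate are dense among all invariant functions, see \cite[Lemma 4.8]{Wasserman}. Take such a function on $K$ which is $C^1$-close to $f$, and interpolate between it and $f$ on $\{b\leq f\leq b'\}$. We obtain $v\colon S\to\RR$ with $v=f$ on $\{f\leq b\}$, whose critical set in $K$ consists of finitely many non-degenerate orbits. Their values $v_1<\dots<v_m$ are greater than $b$.

Choose $\theta\colon\RR\to\RR$ such that
\begin{itemize}
\item $\theta(\tau)=\tau$ for $\tau\leq a$, and $\theta(\tau)\leq\min\{\tau,b\}$ for all $\tau$,
\item the critical points of $\theta$ are non-degenerate and have values in $\{b_1,b\}$,
\item $\theta(v_i)=b_2$ for all $i$.
\end{itemize}
Such a function rises to the value $b$, which it reaches between $b$ and $v_1$, and then oscillates between $b$ and $b_1$. Note that $\theta'(v_i)\neq0$, since $b_2\notin\{b_1,b\}$.

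Put $g:=\theta\circ v$. Where $f\leq b$ we have $g=\theta\circ f\leq f$, and elsewhere $g\leq b<f$. The critical set of $g$ in $K$ consists of the critical orbits of $v$, with value $b_2$, and of the regular level sets $\{v=\tau\}$ with $\theta'(\tau)=0$, with value $b_1$ or $b$. On the former, the Hessian of $g$ is a non-zero multiple of that of $v$. On the latter it equals $\theta''(\tau)\,dv\otimes dv$. So all of them are non-degenerate.
\end{proof}

\section{Morse-Bott functions subordinate to open covers}

We now prove the main theorem, beginning with a version for manifolds with boundary. From the cover we first construct a function with degenerate critical sets on the levels $2,\dots,k$. Lemma \ref{LemmaFold} can repair a level as soon as there are two levels below it. This excludes level $2$, whose treatment in Lemma \ref{LemmaKey} is the central step. \medskip

\emph{Up to and including Theorem \ref{TheoremRel}, let $k\geq3$, let $Z$ be a compact $G$-manifold and let $U_1,\dots,U_{k-1}$ be an open cover of $Z$. Let $s\colon Z\to[0,\infty)$ be a boundary defining function, i.e. $s^{-1}(0)=\partial Z$ and $ds\neq0$ on $\partial Z$. We put $\ell:=k-2$ and $J:=\{1,\dots,\ell\}$.}

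\begin{lemma}\label{LemmaCoord}
There are functions $t_0,t_1,\dots,t_\ell$ and invariant vector fields $V_0,V_1,\dots,V_\ell$ on $Z$ such that:
\begin{enumerate}[(i)]
\item $t_0=Rs$ for some constant $R\geq1$,
\item $\{t_i\geq-1\}\subset U_i$ for each $i\in J$, and $\bigcap_{i\in J}\{t_i\leq0\}\subset U_{k-1}$,
\item $dt_j(V_i)=\delta_{ij}$ on $\{|t_j|\leq1\}$ for all $i,j\in\{0,\dots,\ell\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho_1,\dots,\rho_{k-1}$ be a partition of unity subordinate to the cover. By Sard's theorem there are $\tau_1,\dots,\tau_\ell\in(0,\frac1k)$ such that for each non-empty $I\subset J$, the point $(\tau_i)_{i\in I}$ is a regular value of $(\rho_i)_{i\in I}$ and of its restriction to $\partial Z$. Put $t_0:=Rs$ and $t_i:=R(\rho_i-\tau_i)$ for $i\in J$. Then (ii) holds for large $R$.

For large $R$ and every $x\in Z$, the differentials $dt_j(x)$ with $|t_j(x)|\leq1$ are linearly independent. Otherwise we let $R\to\infty$ and pass to a convergent sequence of points at which a fixed set of these differentials is dependent. At the limit point the corresponding $t_j$ vanish, which contradicts the choice of the $\tau_i$.

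Fix such an $R$. If $|t_j(x)|>1$, then $|t_j|>1$ near $x$. So the equations in (iii) can be solved near each point. They are affine in $V_i$, so we can patch the local solutions by a partition of unity and average over $G$.
\end{proof}

Fix an even function $h\colon\RR\to[0,1]$ with
\begin{equation}\label{Eqh}
h(t)=t^2\ \text{ for } |t|\leq\tfrac12,\qquad h'>0\ \text{ on }(0,1),\qquad h=1\ \text{ on }[1,\infty).
\end{equation}
We consider the function
$$f:=1+\sum_{j=0}^\ell h(t_j)$$
and, for each $I\subset J$, the sets
$$S_I:=\{x\in\inn Z\mid t_i(x)=0\ \ \forall i\in I\},\qquad P_I:=\{x\in S_I\mid |t_j(x)|\geq1\ \ \forall j\in\{0,\dots,\ell\}\setminus I\}.$$

\begin{lemma}\label{Lemmaf}
\begin{enumerate}[a)]
\item The critical set of $f$ in $\inn Z$ is the union of the $P_I$, and $f=k-|I|$ on $P_I$.
\item Each $S_I$ is a valley of $f$ of width $\frac12$, with normal coordinates $z=(t_i)_{i\in I}$.
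\end{enumerate}
\end{lemma}
\begin{proof}
Since $h'(t)=0$ for $|t|\geq1$, Lemma \ref{LemmaCoord}.(iii) gives
\begin{equation}\label{EqV}
V_i(h(t_j))=\delta_{ij}\,h'(t_j)\qquad\text{on all of }Z.
\end{equation}
So $df$ vanishes precisely where all $h'(t_j)$ vanish, which shows a).

For $x\in S_I$ and $z\in B_{1/2}\subset\RR^I$, follow the flow of $\sum_{i\in I}z_iV_i$ from $x$ for time one. This field is tangent to $\partial Z$, so its flow exists and preserves $\inn Z$. At the end point we have $t_i=z_i$ for $i\in I$, while $h(t_j)$ is unchanged for $j\notin I$ by \eqref{EqV}. Reversing the flow shows that this defines an equivariant diffeomorphism from $S_I\times B_{1/2}$ onto $\{x\in\inn Z\mid\sum_{i\in I}t_i(x)^2<\frac14\}$. This proves b).
\end{proof}

We next fix the levels on which we are going to work. Put $\eps:=\frac{1}{200\ell}$ and
$$b_1:=1,\qquad a_3:=2+5\ell\eps,\quad b_3:=2+6\ell\eps,\qquad a_j:=j-\tfrac12,\quad b_j:=j-\tfrac14\quad\text{for }4\leq j\leq k.$$
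For a proper subset $I\subsetneq J$ we have $j:=k-|I|\geq3$, and we put
$$K_I:=\{x\in S_I\mid f(x)\geq a_j\}\supset P_I.$$
If more than $|I|$ of the functions $t_0,\dots,t_\ell$ vanish at a point, then $f\leq j-1<a_j$ there. So $K_I$ stays away from $\partial Z$, and the functions that vanish at a point of $K_I$ are exactly the $t_i$ with $i\in I$. Consequently, \emph{the sets $K_I$ are compact and pairwise disjoint, and each connected subset of $K_I$ lies in a member of the cover.} The last assertion follows from Lemma \ref{LemmaCoord}.(ii), because every $t_i$ has constant sign on such a subset.

The set $P_J$ is not contained in any $K_I$. We surround it by a closed manifold of minima inside a valley of one more dimension, and we lift it above $b_3$. This has to be done without disturbing the sets $K_I$, although some of them begin below $b_3$.

\begin{lemma}\label{LemmaKey}
There are a function $f_1\colon Z\to\RR$ and a number $b_2\in(1,2)$ such that:
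\begin{enumerate}[a)]
\item $f_1-f$ has compact support in $\inn Z$, and this support is disjoint from all $K_I$.
\item The critical set of $f_1$ in $\inn Z$ consists of the sets $P_I$, $I\subset J$, and of finitely many non-degenerate critical manifolds which lie in $U_1$ and have values in $\{b_1,b_2\}$.
\item There is a valley $S_*\subset U_1$ of $f_1$ with $\Crit(f_1|_{S_*})=P_J$, and $f_1>b_3$ on $P_J$. The set $K_*:=\{x\in S_*\mid f_1(x)\geq a_3\}$ is compact and disjoint from all $K_I$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $u:=f|_{S_J}=1+h(t_0)$ takes values in $(1,2]$, and its critical set is $P_J=\{u=2\}$. On the normal ball of $S_J$ we use orthonormal linear coordinates $(y,z')$, where
$$y:=\frac{t_1+\dots+t_\ell}{\sqrt\ell}.$$
Then $S:=S_J\times\{|y|<\frac14,\ z'=0\}$ is a valley of $f$ of width $\frac14$. It lies in $U_1$ by Lemma \ref{LemmaCoord}.(ii). On $S$ we put
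$$q:=y^2+(2-u)-\eps,\qquad\text{so that}\qquad f|_S=u+y^2=2-\eps-q+2y^2.$$
The only critical points of $q$ are its minima, which form $P_J=\{q=-\eps\}$. On $L:=\{q\leq3\eps\}$ we have $y^2\leq4\eps$ and $u\geq2-4\eps$. Hence $L$ is compact.

Choose a function $\alpha\colon\RR\to\RR$ such that
\begin{itemize}
\item its only critical points are a non-degenerate minimum at $0$ and a non-degenerate maximum at $2\eps$,
\item $\alpha(-\eps)=2+7\ell\eps$, $\alpha(0)=1$ and $\alpha(\tau)=2-\eps-\tau$ for $\tau\geq3\eps$,
\item $\alpha'>-2$ on $[0,\infty)$.
\end{itemize}
Then $b_2:=\alpha(2\eps)$ lies between $2-4\eps$ and $2-2\eps$. Let $\chi\colon\RR\to[0,1]$ be non-decreasing with $\chi=0$ on $(-\infty,\frac\eps2]$ and $\chi=1$ on $[\eps,\infty)$. We define
$$g\colon S\to\RR,\qquad g:=\alpha(q)+2y^2\chi(q).$$
Outside $L$ we have $g=f|_S$. On $L$ we have $g\leq2+8\ell\eps$ and $f\geq2-4\eps$, so $g-f\leq12\ell\eps<\frac1{16}$. Let $f_1$ be the extension of $g$ given by Lemma \ref{LemmaValley}. \medskip

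a) It suffices to show that $K_I$ misses $L\times B_{1/4}$. On the latter set $f<2+\frac14$, which settles the case $k-|I|\geq4$. If $k-|I|=3$, then at most one of $t_1,\dots,t_\ell$ is non-zero on $S_I$. At a point of $S_I\cap(L\times B_{1/4})$ we therefore have
$$f=u+\sum_{i\in J}t_i^2=u+\ell y^2\leq2+4\ell\eps<a_3.$$

b) By Lemma \ref{LemmaValley}.(iii) we have to find the critical points of $g$. With $A:=\alpha'(q)+2y^2\chi'(q)$ we compute
$$dg=-A\,du+2y\,\big(A+2\chi(q)\big)\,dy.$$
The factor $A+2\chi(q)$ is negative for $q<0$. It is positive for $q>0$, since $\alpha'>0$ on $(0,2\eps)$, while $\alpha'>-2$ and $\chi=1$ on $[2\eps,\infty)$. So a point with $q\neq0$ is critical if and only if $y=0$ and $\alpha'(q)\,du=0$. This shows that
$$\Crit g=\{q=0\}\ \sqcup\ \{y=0,\ q=2\eps\}\ \sqcup\ P_J.$$
The first set is a compact regular level of $q$, near which $g=\alpha(q)$. So it is non-degenerate with value $b_1$. The second set is compact. Near it, $dq$ and $dy$ are independent and $g=\alpha(q)+2y^2$. So it is non-degenerate with value $b_2$. \medskip

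c) Put $S_*:=\{q<0\}$. This is a valley of $f_1$ by Lemma \ref{LemmaValley}.(ii). On it we have $f_1=\alpha(q)$, whose critical set is $P_J$, with value $2+7\ell\eps>b_3$. Finally, $K_*=\{q\leq q_0\}$ for some $q_0<0$. This is a closed subset of $L$, so it misses all $K_I$ by the proof of a).
\end{proof}

\begin{theorem}\label{TheoremRel}
There is a function $F\colon Z\to[1,k]$ with $F=1+s^2$ near $\partial Z$, such that $F|_{\inn Z}$ is a Morse-Bott function subordinate to $U_1,\dots,U_{k-1}$ with critical values in $\{1,\dots,k\}$.
\end{theorem}
\begin{proof}
Let $I\subsetneq J$ and $j=k-|I|$. By Lemma \ref{Lemmaf} the critical values of $f|_{S_I}$ are integers, so none of them lies in $[a_j,b_j]$. We apply Lemma \ref{LemmaFold} to $f|_{S_I}$ with the numbers $b_1<b_2<a_j<b_j$. We also apply it to $f_1|_{S_*}$ with the numbers $b_1<b_2<a_3<b_3$.

All of these changes lower the function. They are supported in the pairwise disjoint compact sets $K_I$ and $K_*$, which miss the non-degenerate critical manifolds of Lemma \ref{LemmaKey}.b). By Lemma \ref{LemmaKey}.a), a neighborhood of $K_I$ in $S_I$ is a valley of $f_1$ on which $f_1=f$. So Lemma \ref{LemmaValley} extends them to changes of $f_1$ with pairwise disjoint supports, as close to these compact sets as we like.

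Call the result $f_2$. Every $P_I$ lies in one of the sets $K_I$ and $K_*$, so $f_2|_{\inn Z}$ is Morse-Bott with critical values among $b_1<b_2<\dots<b_k$. Each critical manifold lies in $U_1$ or in some $K_I$, so $f_2|_{\inn Z}$ is subordinate to the cover.

It remains to adjust the boundary. Choose $\eta\in(0,\frac12)$ such that $f_2=f$ near $\{t_0\leq\eta\}$. Let $\chi\colon\RR\to[0,1]$ be non-decreasing with $\chi=0$ near $0$ and $\chi=1$ on $[\eta,\infty)$, and put
$$f_3:=(1-\chi(t_0))(1+s^2)+\chi(t_0)f_2.$$
On $\{0<t_0\leq\eta\}$ we have $f\geq1+t_0^2\geq1+s^2$, so \eqref{EqV} yields
$$V_0f_3=(1-\chi(t_0))\tfrac{2s}{R}+2t_0\chi(t_0)+\chi'(t_0)(f-1-s^2)>0.$$
Thus no interior critical points are created. Let $F$ be the composition of $f_3$ with an increasing diffeomorphism of $\RR$ that is the identity near $1$ and maps $b_j$ to $j$ for each $j$. The extrema of $F$ are boundary values or critical values, so $F(Z)\subset[1,k]$.
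\end{proof}

\begin{theorem}\label{TheoremCover}
Let $W$ be a closed $G$-manifold and let $U_1,\dots,U_k$ be an open cover of $W$, where $k\geq3$. Then there is a Morse-Bott function on $W$ which is subordinate to this cover and whose critical values lie in $\{1,\dots,k\}$.
\end{theorem}
\begin{proof}
Let $\rho_1,\dots,\rho_k$ be a subordinate partition of unity and let $a\in(0,1)$ be a regular value of $\rho_k$. Then $Z_-:=\{\rho_k\leq a\}$ is covered by $U_1,\dots,U_{k-1}$, and $Z_+:=\{\rho_k\geq a\}$ is covered by $k-1$ copies of $U_k$. Apply Theorem \ref{TheoremRel} to both with $s=|\rho_k-a|$. The two functions fit together to a smooth function which equals $1+(\rho_k-a)^2$ near $\{\rho_k=a\}$. This hypersurface is non-degenerate, has value $1$ and lies in $U_k$.
\end{proof}

\begin{remark}\label{RemarkTwo}
Suppose that a Morse-Bott function on a closed manifold has exactly two critical values. Then all critical points are global extrema, so the manifold is a union of disk bundles over the critical manifolds, glued along their boundaries. For a surface this forces a non-negative Euler characteristic. So Theorem \ref{TheoremCover} fails for every cover of an orientable surface of genus two by two proper open subsets.
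\end{remark}

\section{Category and topological complexity as numbers of critical values}

Applying Theorem \ref{TheoremCover} to an optimal cover by sectional sets gives the converse of Proposition \ref{PropLS}. After this general statement, we examine the exceptional value two for topological complexity and for LS category.

\begin{theorem}\label{TheoremConverse}
Let $p$ be a $G$-fibration over a closed $G$-manifold $W$ and assume that $k:=\secat(p)$ is finite.
\begin{enumerate}[a)]
\item A function $F$ on $W$ with sectional critical set has at least $k$ critical values. If it has exactly $k$, then
$$\secat_p(F^\lambda)=\sum_{\mu\in(-\infty,\lambda]}\secat_p(\Crit_\mu F)\qquad\forall\lambda\in\RR.$$
\item If $k\neq2$, there is a Morse-Bott function on $W$ with sectional critical set and exactly $k$ critical values. If $k=2$, there is one with at most three critical values.
\end{enumerate}
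\end{theorem}
\begin{proof}
a) Let $m_-$ and $m_+$ be the numbers of critical values in $(-\infty,\lambda]$ and in $(\lambda,\infty)$. Proposition \ref{PropLS} yields $\secat_p(F^\lambda)\leq m_-$ and $k\leq\secat_p(F^\lambda)+m_+$. So $k\leq m_-+m_+$, and equality forces $\secat_p(F^\lambda)=m_-$.

b) For $k=1$ take a constant function. Otherwise apply Theorem \ref{TheoremCover} to a cover by $\max\{k,3\}$ sectional open sets. The critical set is then a finite disjoint union of closed sectional sets, namely the $G$-orbits of the critical manifolds. It is sectional by Lemma \ref{LemmaSecat}.c), and the claim follows from a).
\end{proof}

\begin{lemma}\label{LemmaSphere}
Let $M$ be a homotopy sphere of odd dimension $n$. There is a Morse-Bott function on $M\times M$ with exactly two critical manifolds, each admitting a motion planner, whose minimum is attained on the diagonal $\Delta$.
\end{lemma}
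\begin{proof}
For $n=1$ take $|x-y|^2$ on the unit circle. Let $n\geq3$. The flow of a nowhere vanishing vector field yields a diffeomorphism of $M$ without fixed points that is isotopic to the identity. Its graph $\Delta'$ is disjoint from $\Delta$ and admits a motion planner. The first projection makes $(M\times M)\setminus\Delta$ a bundle with contractible fibers, of which $\Delta'$ is a section.

Remove disjoint open tubular neighborhoods of $\Delta$ and $\Delta'$. The remaining cobordism and its two ends are simply connected, since $n\geq3$. By excision, its homology relative to the end at $\Delta'$ vanishes. It has dimension $2n\geq6$, so it is a product by the $h$-cobordism theorem \cite{Milnor}. Thus $M\times M$ is a union of disk bundles over $\Delta$ and $\Delta'$, and their squared radii give the desired function.
\end{proof}

\begin{cor}\label{CorTC}
Let $r\geq2$.
\begin{enumerate}[a)]
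\item For every closed connected manifold $M$, the number $\TC_r(M)$ is the least number of critical values of a Morse-Bott function on $M^r$ whose critical set admits a motion planner.
\item Let $p\colon E\to X$ be a smooth bundle of closed manifolds with connected fibers. If $\TC_r[p\colon E\to X]\neq2$, then it is the least number of critical values of a Morse-Bott function on $E^r_X$ whose critical set admits a continuous section of $\Pi_r$.
\end{enumerate}
For functions attaining these minima, \eqref{EqMS} and its parametrized version are equalities for all $\lambda$.
\end{cor}
\begin{proof}
By Theorem \ref{TheoremConverse} and Lemma \ref{LemmaSecat}.a), only the case $\TC_r(M)=2$ of a) remains. In this case $M$ is not a point, so $\TC_r(M)\geq\cat(M^{r-1})\geq r$ by \cite{BGRT} and the mod $2$ cup length. Hence $r=2$. M. Grant, G. Lupton and J. Oprea have shown in \cite{GLO} that a closed manifold with $\TC(M)=2$ is a homotopy sphere of odd dimension. So Lemma \ref{LemmaSphere} applies.
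\end{proof}

\begin{cor}\label{CorCat}
A closed connected manifold $M$ admits a Morse-Bott function with exactly $\cat(M)$ critical values, all of whose critical manifolds are contractible in $M$, if and only if $M$ is not an exotic $4$-sphere.
\end{cor}
\begin{proof}
By Theorem \ref{TheoremConverse} we may assume that $\cat(M)=2$, which holds precisely for homotopy spheres, see \cite{CLOT}. In dimensions other than four, a homotopy sphere has a Morse function with two critical points. For dimensions at least five see \cite[\S9]{Milnor}, and in dimension three this is Perelman's theorem.

Let $M$ be a homotopy $4$-sphere with a Morse-Bott function with two critical values. Decompose $M$ into disk bundles as in Remark \ref{RemarkTwo}. Those of rank at least two have connected boundary. Those of rank one are products, since $M$ is simply connected. So the pieces form a chain or a cycle, and a cycle would make $M$ fiber over the circle. Hence $M$ is a union of two disk bundles of rank at least two. Such a homotopy $4$-sphere is diffeomorphic to the standard one by a theorem of J. Ge and Z. Tang \cite{GT}, see also \cite[Theorem 1.1]{GR}.
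\end{proof}

\section{Navigation functions on arbitrary closed manifolds}

We now prescribe the set of global minima. To treat the sequential and the parametrized case together, we replace the diagonal by an arbitrary submanifold. \medskip

\emph{Throughout the last two sections let $G$ be trivial, let $W$ be a closed connected manifold of dimension $N$ and let $D\subset W$ be a non-empty closed submanifold of positive codimension. Sectional sets are taken with respect to}
$$p_D\colon\{\gamma\in PW\mid\gamma(1)\in D\}\to W,\qquad p_D(\gamma)=\gamma(0),$$
\emph{and we put $k:=\secat(p_D)$.} \medskip

An open set is sectional if and only if it can be deformed into $D$. In particular $k\geq2$. If $D$ is the diagonal in $M^r$ or in $E^r_X$, then $p_D$ is fiber homotopy equivalent to $\pi_r$ or to $\Pi_r$, respectively.

\begin{definition}
A \emph{navigation function for $D$} is a Morse-Bott function $F\colon W\to[0,\infty)$ with $F^{-1}(0)=D$. It is \emph{optimal} if its critical set is sectional and it has exactly $k$ critical values.
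\end{definition}

For the diagonal in $M\times M$ these are Farber's navigation functions, and an optimal one turns \eqref{EqFarber} into an equality. For the other diagonals they are the Morse-Bott members of the classes introduced in \cite[Definitions 3.1 and 6.6]{MS}.

\begin{lemma}\label{LemmaCap}
Let $\varphi\colon W\to[0,\infty)$ have zero set $D$ and regular value $2$. Assume that $\varphi|_{\{\varphi<2\}}$ is Morse-Bott with critical values in $\{0,1\}$. Let $Z:=\{\varphi\geq2\}$ and let $F\colon Z\to[1,\infty)$ be Morse-Bott on $\inn Z$ and equal to $1+(\varphi-2)^2$ near $\partial Z$. Then there is a navigation function for $D$ whose critical manifolds are those of $\varphi|_{\{\varphi<2\}}$ and of $F|_{\inn Z}$, with the same values.
\end{lemma}
\begin{proof}
Choose $\eta>0$ such that $d\varphi\neq0$ and $F=1+(\varphi-2)^2$ on $\{2\leq\varphi\leq2+2\eta\}$. Let $\theta\colon\RR\to\RR$ satisfy $\theta'>0$, $\theta(0)=0$, $\theta(1)=1$ and $\theta(\tau)=1+(\tau-2)^2$ for $\tau\geq2+\eta$. Take $\theta\circ\varphi$ on $\{\varphi\leq2+2\eta\}$ and $F$ elsewhere.
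\end{proof}

\begin{theorem}\label{TheoremNav}
\begin{enumerate}[a)]
\item There is a navigation function for $D$ with sectional critical set and at most $k+2$ critical values.
\item If $k\geq3$ and some cover of $W$ by $k$ sectional open sets has a member containing $D$, then there is one with at most $k+1$ critical values.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $U_1,\dots,U_m$ be a cover by sectional open sets with $m\geq3$ and $D\subset U_m$. In b) we have such a cover with $m=k$. In a) we obtain one with $m=k+1$ by adding a tubular neighborhood of $D$ to an optimal cover.

Choose $\varphi\geq0$ with non-degenerate zero set $D$, such that $\{\varphi\leq2\}$ is a tubular neighborhood of $D$ in $U_m$ without further critical points. Choose a subordinate partition of unity with $\rho_m=1$ on this tube, and a regular value $a\in(0,1)$ of $\rho_m$. As in the proof of Theorem \ref{TheoremCover}, apply Theorem \ref{TheoremRel} to $\{\rho_m\leq a\}$ and to $\{\rho_m\geq a,\ \varphi\geq2\}$. Here we use boundary defining functions which equal $|\rho_m-a|$ near $\{\rho_m=a\}$ and $\varphi-2$ near $\{\varphi=2\}$.

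This gives a function on $\{\varphi\geq2\}$ to which Lemma \ref{LemmaCap} applies. The resulting navigation function is subordinate to the cover and has its critical values in $\{0,1,\dots,m\}$.
\end{proof}

\begin{remark}
For the diagonal in $M\times M$, a cover as in b) exists whenever $\TC(M)$ equals the monoidal topological complexity of N. Iwase and M. Sakai \cite{IS}. By a theorem of A. Dranishnikov \cite[Theorem 2.5]{Dran}, this is the case if $M$ is $c$-connected and $(c+1)\TC(M)>\dim M+1$. If $\TC(M)=2$, then Lemma \ref{LemmaSphere} provides an optimal navigation function.
\end{remark}

\section{Optimal navigation functions}

To save the remaining levels, we make the levels $0$ and $1$ do the work of two members of an optimal cover. We shrink these two members to a polyhedron of small dimension. Then we move this polyhedron into the union of a tube about $D$ and a single family of $1$-handles. The combination of dual skeleta and engulfing is modeled on Singhof's work on coverings by balls \cite{Singhof}. We freely use general position and isotopy extension, see \cite{Hirsch}. \medskip

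\emph{Throughout this section assume that the pair $(W,D)$ is $c$-connected, where $c\geq0$. Put $d:=N-(c+1)(k-2)$ and assume that}
\begin{equation}\label{EqRange}
k\geq4,\qquad 2d+2\leq N,\qquad d+\dim D<N.
\end{equation}

\begin{lemma}\label{LemmaY}
Some smooth triangulation of $W$ has sectional subcomplexes $Y_0$ and $Y_1$ of dimension at most $d$ with $\dim(Y_0\cap Y_1)\leq d-1$, such that the complement of $Y:=Y_0\cup Y_1$ is covered by $k-2$ sectional open sets.
\end{lemma}
\begin{proof}
Let $U_1,\dots,U_k$ be a cover by sectional open sets and triangulate $W$ so finely that each simplex lies in one of them. Let $Q$ consist of the simplices contained in $U_1\cup\dots\cup U_{k-2}$.

By a theorem of A. Schwarz \cite{Schwarz}, a fibration over a polyhedron has sectional category at most $m$ if and only if its $m$-fold fiberwise join has a section. So the $(k-2)$-fold join of $p_D$ has a section over $Q$. The fiber of $p_D$ is $(c-1)$-connected, so the fiber of the join is $(N-d-2)$-connected. Hence the section extends to the union $Q'$ of $Q$ and the $(N-d-1)$-skeleton.

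Let $Y$ be the subcomplex of the barycentric subdivision spanned by the barycenters of the simplices not in $Q'$. These simplices have dimension at least $N-d$, so $\dim Y\leq d$. Since $W\setminus Y$ deformation retracts onto $Q'$, it is covered by $k-2$ sectional open sets by Schwarz's theorem and Lemma \ref{LemmaSecat}.a).

Each maximal simplex of $Y$ lies in $U_{k-1}$ or in $U_k$. Let $Y_0$ be the union of those that lie in $U_{k-1}$ and let $Y_1$ be the union of the others. Then $Y_0\cap Y_1$ contains no maximal simplex.
\end{proof}

The set $Y$ cannot be sectional, since $\secat(p_D)=k$. In particular $d\geq1$.

Given manifolds $\Sigma$ and $Z$, we call an embedding $\Sigma\times[0,1]\to Z$ \emph{neat} if it is transverse to $\partial Z$ and the preimage of $\partial Z$ is $\Sigma\times\{0,1\}$. The next lemma enlarges a family of paths with polyhedral parameter space to an embedded family whose parameter space is a closed manifold.

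\begin{lemma}\label{LemmaHandle}
Let $Z$ be a compact $N$-manifold, let $C$ be a finite simplicial complex of dimension at most $d-1$ and let $\gamma\colon(C\times[0,1],C\times\{0,1\})\to(Z,\partial Z)$ be continuous. Then there are a closed $(N-2)$-manifold $\Sigma$ and a neat embedding $e\colon\Sigma\times\RR\times[0,1]\to Z$, such that $\gamma$ is homotopic, as a map of pairs, to a map into $e(\Sigma\times\{0\}\times[0,1])$.
\end{lemma}
\begin{proof}
For a vector field $\xi$ on $Z$, let $O(\xi)$ be the set of points of $\partial Z$ whose trajectory enters $Z$ transversally, runs through $\inn Z$ and leaves $Z$ transversally after a finite time. This set is open in $\partial Z$. The trajectories, with rescaled time, define a neat embedding $e_\xi\colon O(\xi)\times[0,1]\to Z$. \medskip

\emph{Claim.} There are $\xi$ and $g\colon C\to O(\xi)$ with $\gamma\simeq e_\xi\circ(g\times\id)$ as maps of pairs. \medskip

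We use induction on the number of simplices. Let $\sigma$ be a maximal simplex and let $\xi$ be a solution for $C\setminus\inn\sigma$. Choose concentric round disks $\sigma_1\subset\sigma_2\subset\sigma_3$ of increasing radii in $\inn\sigma$. If $\sigma$ is a vertex, all three equal $\sigma$ and have empty boundary. Since $C\setminus\inn\sigma_1$ deformation retracts onto $C\setminus\inn\sigma$, we may assume by homotopy extension that
$$\gamma=e_\xi\circ(g\times\id)\quad\text{on }(C\setminus\inn\sigma_1)\times[0,1]$$
for some $g\colon C\setminus\inn\sigma_1\to O(\xi)$. As $2(d-1)<N-1$, we may also assume that $g$ is injective, smooth on each simplex and an embedding on $\sigma_3\setminus\inn\sigma_1$.

The compact set $\Gamma:=\gamma((C\setminus\inn\sigma_3)\times[0,1])$ is a finite union of smooth images of manifolds of dimension at most $d$. It is disjoint from $\gamma(\partial\sigma_2\times[0,1])$. Since $2d<N$, we can deform $\gamma$ on $\sigma_2\times[0,1]$, as a map of pairs and relative to $\partial\sigma_2\times[0,1]$, so that
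\begin{itemize}
\item $\gamma$ is a neat embedding on $\sigma_3\times[0,1]$,
\item $\gamma(\sigma_2\times[0,1])$ is disjoint from $\Gamma$.
\end{itemize}
Extend the field $\partial\gamma/\partial t$ from $\gamma(\sigma_3\times[0,1])$ to a vector field $\zeta$ on $Z$. Let $\chi\colon Z\to[0,1]$ equal $1$ on $\gamma(\sigma_2\times[0,1])$ and $0$ on $\Gamma$, and put $\xi':=\chi\zeta+(1-\chi)\xi$. Along the paths over $\sigma_3\setminus\sigma_2$, both $\zeta$ and $\xi$ are positive multiples of $\partial\gamma/\partial t$. So every path $\gamma(x,\cdot)$, $x\in C$, is a trajectory of $\xi'$ up to parametrization. Thus $\xi'$ and $\gamma(\cdot,0)$ prove the claim. \medskip

Choose a compact submanifold $P\subset O(\xi)$ of dimension $N-1$ that contains $g(C)$. Take a self-indexing Morse function on $P$ for which $\partial P$ is a regular level above all critical values. Let $\Sigma$ be its level set at $d-\frac12$. Then $\Sigma$ is closed and has a neighborhood $\Sigma\times\RR$ in $P$. The manifold $P$ is obtained from $\Sigma\times[-1,1]$ by attaching handles of index at least $d$ on one side and of index at least $N-d\geq d$ on the other. Since $\dim C\leq d-1$, the map $g$ is homotopic in $P$ to a map into $\Sigma$. Let $e$ be the restriction of $e_\xi$.
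\end{proof}

\begin{lemma}\label{LemmaPhi}
Let $T$ be a closed tubular neighborhood of $D$, let $Z:=W\setminus\inn T$, let $\Sigma$ be a closed $(N-2)$-manifold and let $e\colon\Sigma\times\RR\times[0,1]\to Z$ be a neat embedding. Then there is a function $\varphi$ as in Lemma \ref{LemmaCap} whose critical manifolds in $\{\varphi<2\}$ are sectional and which satisfies $\varphi\leq1$ on $T\cup e(\Sigma\times\{0\}\times[0,1])$.
\end{lemma}
\begin{proof}
We use the coordinates $(x,y,t)$ on $H:=e(\Sigma\times[-1,1]\times[0,1])$. Choose a boundary defining function $s$ of $Z$ which on $H$ equals $t$ near $t=0$ and $1-t$ near $t=1$. For small $\tau\in(0,\frac12)$, the set $\{s\leq\tau\}$ is a collar without critical points of $s$. It meets $H$ in $\{\min(t,1-t)\leq\tau\}$, and $s=\min(t,1-t)$ there.

Choose $\varphi_0\colon W\to[0,3]$ with non-degenerate zero set $D$, with $T=\{\varphi_0\leq\frac12\}$ and without critical values in $(0,3)$. We further require that on $Z$ it is a function of $s$ which equals $3$ precisely for $s\geq\tau$. On $H$ we then have $\varphi_0=\kappa_0(t)$, where $\kappa_0$ is non-decreasing on $[0,\frac12]$ and non-increasing on $[\frac12,1]$.

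Let $\kappa\colon[0,1]\to[\frac12,1]$ agree with $\kappa_0$ near $0$ and $1$ and have a single critical point, a non-degenerate maximum $\kappa(\frac12)=1$. With $h$ as in \eqref{Eqh}, put
$$\varphi:=h(y)\,\kappa_0(t)+(1-h(y))\,\kappa(t)\ \text{ on }H,\qquad\varphi:=\varphi_0\ \text{ elsewhere}.$$
For $|y|<1$ the derivative $\partial\varphi/\partial t$ vanishes only at $t=\frac12$, where $\varphi=1+2h(y)$. So the only critical points in $\{0<\varphi\leq2\}$ are those with $y=0$ and $t=\frac12$. They have value $1$, and the Hessian there is $4\,dy^2+\kappa''(\frac12)\,dt^2$. They form a copy of $\Sigma$ which can be deformed along $e$ into $T$, and hence into $D$. So it is sectional.
\end{proof}

We also need a standard engulfing statement, whose short proof we include.

\begin{lemma}\label{LemmaEngulf}
Let $Y$ be a subcomplex of a smooth triangulation of $W$ with $2\dim Y+2\leq N$, and let $O\subset W$ be open. If the inclusion of $Y$ is homotopic to a map into $O$, then $\psi(Y)\subset O$ for some diffeomorphism $\psi$ isotopic to the identity.
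\end{lemma}
\begin{proof}
We treat the simplices in order of increasing dimension. Suppose that a subcomplex $Y'$ lies in $O$ and that there is a homotopy $H$, relative to $Y'$, from the inclusion of $Y$ to a map into $O$. The tracks of points near $Y'$ lie in $O$, so by shortening them we may assume that $H$ is stationary near $Y'$.

Let $\sigma$ be the next simplex, so that $\partial\sigma\subset Y'$. By general position we may assume that $H$ restricts to a compactly supported smooth isotopy of embeddings of $\inn\sigma$ into $W\setminus Y'$. Extend it to an ambient isotopy $\psi_t$ which fixes $Y'$. Then $\psi_1(Y'\cup\sigma)\subset O$. The homotopies $\psi_t|_Y$ and $H$ agree on $Y'\cup\sigma$, so $\psi_1|_Y$ is homotopic relative to $Y'\cup\sigma$ to a map into $O$. Replace the triangulation by its image under $\psi_1$ and continue.
\end{proof}

\begin{theorem}\label{TheoremOptimal}
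Under the assumptions \eqref{EqRange}, there is an optimal navigation function for $D$.
\end{theorem}
\begin{proof}
Let $Y=Y_0\cup Y_1$ be as in Lemma \ref{LemmaY} and put $C:=Y_0\cap Y_1$. Let $T$ be a closed tubular neighborhood of $D$ and let $Z:=W\setminus\inn T$. The projection
$$\widehat Y:=(Y_0\times\{0\})\cup(C\times[0,1])\cup(Y_1\times\{1\})\longrightarrow Y$$
is a homotopy equivalence. Since $Y_0$ and $Y_1$ are sectional, its composition with the inclusion into $W$ is homotopic to a map that sends both ends $Y_i\times\{i\}$ into $D$. As $d+\dim D<N$, a small perturbation of this map misses $D$. Pushing it radially out of $\inn T$, we obtain a map $\widehat Y\to Z$ that sends both ends into $\partial Z$.

Apply Lemma \ref{LemmaHandle} to its restriction to $C\times[0,1]$, and extend the homotopy over the ends inside $\partial Z$. This shows that the inclusion of $Y$ is homotopic to a map into $T\cup e(\Sigma\times\{0\}\times[0,1])$.

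Let $\varphi$ be given by Lemma \ref{LemmaPhi}. By Lemma \ref{LemmaEngulf} there is a diffeomorphism $\psi$ isotopic to the identity with $\psi(Y)\subset\{\varphi<2\}$. Then $\{\varphi\geq2\}\subset\psi(W\setminus Y)$ is covered by $k-2$ sectional open sets. Since $k-1\geq3$, we can apply Theorem \ref{TheoremRel} to it, with $k-1$ in place of $k$ and with $s=\varphi-2$. Lemma \ref{LemmaCap} now gives a navigation function with sectional critical set and critical values in $\{0,1,\dots,k-1\}$. All of them occur by Theorem \ref{TheoremConverse}.a).
\end{proof}

\begin{cor}\label{CorNav}
Let $M$ be a closed $c$-connected manifold of dimension $n\geq1$ and let $r\geq2$. If
\begin{equation}\label{EqRangeTC}
2(c+1)(\TC_r(M)-2)\geq rn+2,
\end{equation}
then there is an optimal navigation function for the diagonal in $M^r$.
\end{cor}
\begin{proof}
The pair formed by $M^r$ and its diagonal is $c$-connected, and \eqref{EqRangeTC} says that $2d+2\leq N=rn$. Since $\dim D=n\leq\frac N2$, we obtain $d+\dim D<N$. Finally, $c+1\leq n$ and $(c+1)(k-2)\geq n+1$ imply that $k\geq4$.
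\end{proof}

\begin{example}
Condition \eqref{EqRangeTC} holds in the following cases.
\begin{enumerate}
\item $r=2$ and $M$ is a lens space $S^{2m+1}/\mathbb{Z}_q$ for the scalar action, where $m\geq1$ and $q$ does not divide $m+1$. Here $\TC(M)\geq2m+4$ by \cite{FG}.
\item $r=2$ and $M$ is a simply connected closed symplectic manifold with $n\geq4$. Here $\TC(M)=n+1$ by \cite{FTY}.
\item $M$ is aspherical and $(r-2)n\geq4$. Here $\TC_r(M)\geq\cat(M^{r-1})=(r-1)n+1$.
\end{enumerate}
\end{example}

We close with real projective spaces, whose topological complexity is not known in general.

\begin{cor}\label{CorRP}
Let $n\geq8$. Then $\RR P^n$ immerses in $\RR^m$ if and only if there is a navigation function for the diagonal in $\RR P^n\times\RR P^n$ with at most $m$ positive critical values whose critical set admits a motion planner.
\end{cor}
\begin{proof}
By a theorem of M. Farber, S. Tabachnikov and S. Yuzvinsky \cite{FTY}, the immersion dimension of $\RR P^n$ is $\TC(\RR P^n)-1$ for $n\neq1,3,7$. By Theorem \ref{TheoremConverse}.a) and Corollary \ref{CorNav}, it thus suffices to show that $\TC(\RR P^n)\geq n+3$, i.e. that there is no immersion in $\RR^{n+1}$.

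The normal bundle of such an immersion would be trivial or the tautological line bundle $L$. So $(n+1)(L-1)$ or $(n+2)(L-1)$ would vanish in $\widetilde{KO}(\RR P^n)$. By \cite{Adams}, the order of $L-1$ is $2^\nu$, where $\nu$ is the number of integers in $[1,n]$ congruent to $0$, $1$, $2$ or $4$ modulo $8$. For $n\geq8$ this order exceeds $n+2$.
\end{proof}

\end{document}
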